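\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,comma]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bRD}{\mathsf{bRD}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{How rarely better responses fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider normal form games with $n\ge2$ players, who have $K_1,\dots,K_n$ strategies and i.i.d.\ continuous payoffs. Let $N=K_1\cdots K_n$. As $N\to\infty$, with no condition on $n$ or the $K_i$, we find the asymptotic probability that a pure Nash equilibrium coexists with a trap for the better-response dynamics. Its order is $N^{-3}\sum_{i<j}K_iK_j$, except in $K\times2$ games, where it is zero. The probability that the dynamics misses an existing equilibrium from a given start has the same order. In $K\times K$ games the latter is $(0.2044\ldots+o(1))K^{-4}$, and the convergence time divided by $K^{3/2}$ has an explicit limit law.
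\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
In the better-response dynamics (bRD), a randomly chosen player switches to a randomly chosen strategy that raises their payoff. The process either stops at a pure Nash equilibrium (PNE) or enters a trap, a set of profiles in which it moves forever. \citet{ACH} proved that in a random $K\times K$ game, with high probability, bRD finds a PNE if there is one, although best-response dynamics does not. Their main estimate (Theorem~5.2 of the arXiv version) is that a PNE and a trap coexist with probability $O(K^{-3+\varepsilon})$ for every $\varepsilon>0$.

This raises three questions. Does bRD succeed for any number of players and any numbers of strategies? What is the true probability of failure? How long does convergence take? We show that bRD succeeds as soon as the number of profiles is large, and we compute the probability of coexistence up to a factor $1+o(1)$, uniformly over all shapes of the game. For $K\times K$ games we also obtain the exact asymptotics of the failure probability from a given start, and the limit law of the convergence time.

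\subsection{Related work}
The Poisson limit for the number of PNE is due to \citet{Pow}; see also \citet{RS}. Traps, for best responses, are the sink equilibria of \citet{GMV}. Best-response dynamics in random games with two players, or with a fixed order of play, is studied by \citet{Hei}, \citet{MQS} and \citet{KLZ}. When each player has two strategies, better and best responses coincide. That case, with ties allowed, is treated by \citet{ACSZ} and \citet{CNZ}.

The closest work beyond two players is that of \citet{JSST1,JSST2}. They call a game with a PNE \emph{connected} if best-response paths lead from every other profile, except the other PNE, to each PNE. Given that a PNE exists, their first paper shows that the game is connected with probability at least $1-e^{-cn}$ when $\max_iK_i\le\delta\sqrt{n/\log n}$. Their second paper treats equal strategy sets $[K]$. It shows that this probability tends to $1$ as $n\to\infty$, uniformly in $K$, but tends to a constant $1-\zeta_n<1$ when $n\ge3$ is fixed and $K\to\infty$. Best responses are better responses, so these theorems bound the failure probability of bRD, but for fixed $n\ge 3$ the bound does not tend to zero. Our results concern better responses only. They cover all regimes at once, and show that the defect $\zeta_n$ disappears when better responses are allowed.

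We take from \citet{ACH} the product formula \eqref{eq:w} and the idea of summing it over sets with prescribed numbers of profiles in each row. Lemma~\ref{le:iso} is the usual entropy proof of the edge-isoperimetric inequality \citep[see][Chapter~4]{BLM}, and Proposition~\ref{pr:lln} uses the differential equation method \citep{Wor}.

\section{Notation and main results}

Let $[K]=\{1,\dots,K\}$. There are $n\ge2$ players, and player $i$ has strategy set $[K_i]$, where $K_1\ge\dots\ge K_n\ge2$. Put
\[
\cS=\prod_i[K_i],\qquad N=|\cS|,\qquad M=N/K_1,\qquad \Delta=\sum_iK_i .
\]
The payoffs are i.i.d.\ with a continuous distribution. An \emph{$i$-line} is a set of $K_i$ profiles that agree outside coordinate $i$, and two profiles on a common line are \emph{neighbors}. The payoffs of player $i$ order each $i$-line, and the orders of all lines are independent and uniform. We write $r_L(s)$ for the rank of $s$ in the line $L$, the top rank being $1$. We draw an edge $s\to s'$, and call $s'$ a \emph{better response}, if $s'$ is above $s$ in a common line. Paths and cycles are directed.

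A PNE is a profile at the top of all its $n$ lines. Let $X$ be the number of PNE and let $J=\{X\ge1\}$. Any $r$ distinct profiles are all PNE with probability $N^{-r}$ if no two of them are neighbors, and with probability $0$ otherwise. Hence $\E X=1$, $\E X^2\le2$ and $\Prob(J)\ge1/2$. By the method of moments, $X$ converges in law to $\mathsf{Poisson}(1)$ if $\Delta/N\to0$.

\begin{definition}
The process $\bRD$ starts at $(1,\dots,1)$. At each step it picks uniformly one of the players who have a better response, and then moves to one of that player's better responses, chosen uniformly. It \emph{converges} if it reaches a PNE, where it stays.
\end{definition}

\begin{definition}
A set $A\subset\cS$ is \emph{closed} if no edge leaves it. A \emph{trap} is a closed, strongly connected set with at least two profiles.
\end{definition}

Almost surely, $\bRD$ converges or enters a trap. We study
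\[
p=\Prob(J\cap\{\text{there is a trap}\}),\qquad q=\Prob(J\cap\{\bRD\text{ does not converge}\}),
\]
so $q\le p$. If $M=2$, the game is $K_1\times2$. A trap then meets both $1$-lines and contains both their tops, so there is no PNE and $p=q=0$. Define
\[
\lambda=\frac1{2N^3}\sum_{i<j}\frac{K_i^2K_j^2}{(K_i-1)(K_j-1)} .
\]

\begin{theorem}\label{th:main1}
Let $N\to\infty$, with $n$ and $K_1,\dots,K_n$ varying arbitrarily subject to $M\ge3$.
\begin{enumerate}
\item We have
\[
p=(1+o(1))\,\frac{1-(1-1/M)^{M-2}}{(1-1/M)^2}\,\lambda .
\]
In particular, $p\sim(1-e^{-1})\lambda$ if $M\to\infty$.
\item There is an absolute constant $c>0$ such that $cp\le q\le p$ for large $N$.
\item With probability $1-O(\Delta/N)$, every profile that is not a PNE has a path to every PNE.
\end{enumerate}
\end{theorem}

Since $\sum_{i<j}K_iK_j\le\binom n22^{2-n}N\le 3N/2$, we have
\begin{equation}\label{eq:lambda}
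\frac1{2N^3}\sum_{i<j}K_iK_j\le\lambda\le\frac2{N^3}\sum_{i<j}K_iK_j\le\frac3{N^2}.
\end{equation}
Thus, for an absolute constant $C$ and games of every shape,
\[
\Prob(\bRD\text{ converges}\mid J)\ge1-C/N^2 .
\]
If all players have $K$ strategies and $N$ is large, then $p$ and $q$ have order $n^2K^{2-3n}$.

Let $T$ be the number of steps that $\bRD$ takes to converge, with $T=\infty$ if it does not.

\begin{theorem}\label{th:main2}
Let $n=2$ and $K_1=K_2=K\to\infty$.
\begin{enumerate}
\item For every $x>0$, $\ \Prob(T>xK^{3/2})\to\exp\big(e^{-2x/\sqrt\pi}-1\big)$.
\item We have $\displaystyle K^4q\to\frac4e\sum_{j\ge1}\frac1{(3j+8)\,j!}=0.2044\ldots$
\end{enumerate}
\end{theorem}

The limit in (1) is the law of the minimum of a $\mathsf{Poisson}(1)$ number of independent exponential variables of rate $2/\sqrt\pi$. For other shapes we determine $q$ only up to a constant factor, and we do not determine the convergence time.

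Below, $C$ is a constant that may change from line to line. A quantity is \emph{negligible} if it is $O(N^{-d})$ for every $d$. Negligible quantities are $o(\lambda)$.

\section{Combinatorial bounds}

A set is closed exactly when it occupies the top ranks of every line that it meets. So the probability that $A$ is closed is
\begin{equation}\label{eq:w}
w(A)=\prod_L\binom{|L|}{|A\cap L|}^{-1},
\end{equation}
where the product is over all lines. Note that $w(A)=w(\cS\setminus A)$. Let $f_t=\sum_{|A|=t}w(A)$. The next lemma also holds for a single player.

\begin{lemma}\label{le:iso}
If $|A|=t\ge1$, then $w(A)\le(t/N)^t$. Consequently $w(A)\le2^{-\min(t,N-t)}$ and $f_t\le e^t$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $A$, let $H$ denote entropy, and let $U_{-i}$ be $U$ without its $i$th coordinate. Since $\binom ka\ge(k/a)^a$,
\[
\log\frac1{w(A)}\ge\sum_L|A\cap L|\log\frac{|L|}{|A\cap L|}=t\sum_i\big(\log K_i-H(U_i\mid U_{-i})\big).
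\]
The chain rule gives $\sum_iH(U_i\mid U_{-i})\le H(U)=\log t$, which proves the first bound. The others follow from $w(A)=w(\cS\setminus A)$ and $\binom Nt\le(eN/t)^t$.
\end{proof}

For a set $I$ of players, let $N_I=\prod_{i\in I}K_i$, and let $w_I(A)$ be the part of \eqref{eq:w} that comes from $i$-lines with $i\in I$. Fixing the other coordinates splits $\cS$ into $N/N_I$ \emph{blocks}. Then $w_I(A)$ is the product of the weights of the traces of $A$ on the blocks, and Lemma~\ref{le:iso} applies within each block.

Call the game \emph{balanced} if $M^{10}>K_1$, and \emph{lopsided} otherwise. By passing to subsequences, we may assume that all games under consideration are of the same kind. Put
\[
t_*=\log_2N\quad\text{(balanced)},\qquad t_*=K_1^{1/4}\quad\text{(lopsided)}.
\]
In the balanced case $M>N^{1/11}$, and so
\begin{equation}\label{eq:Delta}
\Delta/N\le n/M\le N^{-1/11}\log_2N .
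\end{equation}

In the lopsided case we write $K=K_1$, so that $M\le K^{1/10}$. The $M$ $1$-lines are called \emph{columns}, and the $K$ blocks with a fixed first coordinate are called \emph{slices}. Columns are indexed by $y\in\prod_{i\ge2}[K_i]$, and they are neighbors if their indices differ in one coordinate. For a vector $a=(a_y)$, let $A(a)$ consist of the top $a_y$ profiles of each column $y$. The sets $A_y\subset[K]$ of slices that it occupies in the columns are independent and uniform, of sizes $a_y$. Every closed set is of the form $A(a)$. With $w'=w_{\{2,\dots,n\}}$, we therefore have, for any family $\mathcal F$,
\begin{equation}\label{eq:columns}
\sum_{A\in\mathcal F}w(A)=\sum_a\E\big[w'(A(a));\,A(a)\in\mathcal F\big].
\end{equation}

\begin{proposition}\label{pr:middle}
The expected number of closed sets $A$ with $t_*\le|A|\le N-t_*$ is negligible.
\end{proposition}

\begin{proof}
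Since $f_t=f_{N-t}$, it suffices to sum $f_t$ over $t_*\le t\le N/2$.

\emph{Lopsided case.} Fix $a$ with sum $t\le N/2$. There are neighboring columns $y,z$ with $a_y\ge t/M$ and $a_z\le K/2$. Indeed, if all entries are at most $K/2$, take $a_y$ maximal. Otherwise there are entries on both sides of $K/2$, and we take neighbors with $a_y>K/2\ge a_z$. Each slice in $A_y\setminus A_z$ contributes a factor at most $1/2$ to $w'$. Hence
\[
\E w'(A(a))\le2^{-a_y}\E2^{|A_y\cap A_z|}=2^{-a_y}\,\E\sum_{B\subset A_y}\Prob(B\subset A_z)\le(3/4)^{a_y}.
\]
By \eqref{eq:columns}, $f_t\le(K+1)^M(3/4)^{t/M}$. This is negligible, because $M\le K^{0.1}$ and $t/M\ge K^{0.15}$.

\emph{Balanced case, $t\le e^{-6}N$.} Let $I$ be the shortest initial segment of players with $N_I\ge N^{1/3}$, and let $I'$ be its complement. Either $I=\{1\}$ or $N_I<N^{2/3}$, so both $N_I$ and $N_{I'}$ are at least $N^{1/11}$. Distribute $t$ among the $N_{I'}$ blocks of $I$ and apply the last bound of Lemma~\ref{le:iso} in each block. This gives
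\[
\sum_{|A|=t}w_I(A)\le e^t\binom{t+N_{I'}-1}{t}\le\Big(e^2\Big(1+\frac{N_{I'}}t\Big)\Big)^t ,
\]
and the same holds with $I$ and $I'$ exchanged. Now write $w=w^{1/2}w_I^{1/2}w_{I'}^{1/2}$. Lemma~\ref{le:iso} and the Cauchy--Schwarz inequality yield
\[
f_t\le\Big[e^4\,\frac tN\Big(1+\frac{N_I}t\Big)\Big(1+\frac{N_{I'}}t\Big)\Big]^{t/2}
=\Big[e^4\Big(\frac tN+\frac1{N_I}+\frac1{N_{I'}}+\frac1t\Big)\Big]^{t/2}.
\]
The bracket is $O(1/\log N)$ for $\log_2N\le t\le\sqrt N$. It is at most $1/e$ for $\sqrt N\le t\le e^{-6}N$ and large $N$. Both ranges give negligible sums.

\emph{Balanced case, $e^{-6}N\le t\le N/2$.} Here $f_t\le2^{-t/2}\sum_Aw(A)^{1/2}$, with the sum over all subsets of $\cS$. It suffices to show that this sum is $e^{o(N)}$. Since $M\le K_2^{n-1}$, we have $\max(n,K_2)\to\infty$. If $K_2\ge n$, then
\[
\sum_Aw(A)^{1/2}\le\Big(\sum_Aw_{\{1\}}(A)\sum_Aw_{\{2\}}(A)\Big)^{1/2}\le(K_2+1)^{N/K_2}=e^{o(N)} .
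\]
If $n>K_2$, put $r=\lfloor\sqrt{n/2}\rfloor$ and choose $2r$ disjoint groups of $r$ players. For a group $I$ we have $m=N_I\ge2^r$, and Lemma~\ref{le:iso} gives
\[
\sum_Aw_I(A)^r\le\Big(2\sum_{u=0}^m\binom mu2^{-ru}\Big)^{N/m}=2^{N/m}(1+2^{-r})^N\le\exp(2^{1-r}N).
\]
As $w\le\prod_Iw_I$, H\"older's inequality over the $2r$ groups gives $\sum_Aw(A)^{1/2}\le\exp(2^{1-r}N)=e^{o(N)}$.
\end{proof}

In the lopsided case, the \emph{excess} of a set is its size minus the number of slices that it meets.

\begin{proposition}\label{pr:excess}
In the lopsided case, for fixed $k\ge1$, the expected number of closed sets of size less than $t_*$ and excess at least $k$ is $O((M^2/K)^k)$.
\end{proposition}

\begin{proof}
Fix $a$ with sum $t<K^{1/4}$, and generate $A(a)$ one profile at a time. Each profile falls in a slice already used with conditional probability at most $t/(K-t)\le2t/K$. So the excess equals $j$ with probability at most $(2t^2/K)^j$. In that case at least $t-2j$ slices contain exactly one profile, and each such slice has weight $1/M$. Since $2t^2M^2/K\le2K^{-0.3}$, \eqref{eq:columns} bounds the expectation by
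\[
\sum_{t<t_*}\binom{t+M-1}tM^{-t}\sum_{j\ge k}\Big(\frac{2t^2M^2}K\Big)^j\le C\Big(\frac{M^2}K\Big)^k\sum_{t\ge0}\binom{t+M-1}t\Big(\frac3{2M}\Big)^t .
\]
The last sum equals $(1-3/(2M))^{-M}$, which is at most $16$ for $M\ge2$.
\end{proof}

\section{Traps: proof of Theorem \ref{th:main1}}

\begin{lemma}\label{le:basin}
Outside an event of negligible probability, for each PNE $v$, fewer than $t_*$ profiles have no path to $v$.
\end{lemma}

\begin{proof}
The profiles with no path to $v$ form a closed set. This set avoids the lines through $v$, which contain $1+\sum_i(K_i-1)\ge\max(K_1,\log_2N)\ge t_*$ profiles. Apply Proposition~\ref{pr:middle}.
\end{proof}

So only traps of size less than $t_*$ matter. Every trap contains a cycle. At least two players move along a cycle, and each of them moves at least twice. In particular, a cycle has at least four profiles. A cycle of length four is a \emph{square}: two players $i<j$ each use two strategies, and the other players do not move.

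There are $\binom{K_i}2\binom{K_j}2N/(K_iK_j)$ squares for the pair $i<j$. Each is closed with probability $\binom{K_i}2^{-2}\binom{K_j}2^{-2}(K_iK_j/N)^4$, and is then a cycle with probability $1/8$. The product of these three numbers is the $(i,j)$ term of $\lambda$. Thus \emph{$\lambda$ is the expected number of square traps}. In the lopsided case, the terms with $i\ge2$ sum to $O(M/N^3)$, whereas $\lambda\ge K/N^3$. So the part $\lambda_1$ of $\lambda$ with $i=1$ satisfies $\lambda_1\sim\lambda$.

In the balanced case, let $\cM$ be the family of squares. In the lopsided case, let $\cM$ be the family of sets of size less than $t_*$ and excess $2$ that lie in two neighboring columns. Let $Y$ be the number of traps in $\cM$.

\begin{proposition}\label{pr:small}
The following hold.
\begin{enumerate}
\item[(a)] The expected number of traps of size less than $t_*$ outside $\cM$ is $o(\lambda)$.
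\item[(b)] $\E Y\sim(1-1/M)^{-2}\lambda$.
\item[(c)] $\Prob(J\mid A\text{ is a trap})=1-(1-1/M)^{M-2}+o(1)$, uniformly in $A\in\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Balanced case.} Here $M\to\infty$ and $\E Y=\lambda$, which gives (b).

For (a), describe a trap of size $t\ge5$ by a starting profile and $t$ steps. First go around a cycle. Then add the remaining profiles one by one, each as a neighbor of an earlier one. Choose two players $i<j$ who move on the cycle. There are at most $t^5$ choices for the length of the cycle and the positions of the first and last moves of $i$ and $j$ on it. The two first moves have at most $K_iK_j$ outcomes. The two last moves are forced, since they restore the initial strategies. Each of the other $t-4$ steps has at most $t\Delta$ outcomes. By Lemma~\ref{le:iso} and \eqref{eq:lambda}, the expected number of traps of size $t$ is at most
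\[
Nt^5\sum_{i<j}K_iK_j\,(t\Delta)^{t-4}\Big(\frac tN\Big)^t\le2\lambda\,t^9\Big(\frac{t^2\Delta}N\Big)^{t-4}.
\]
By \eqref{eq:Delta}, the sum over $5\le t<\log_2N$ is $o(\lambda)$.

For (c), note that a line meeting a trap has its top in the trap, and so contains no PNE. The lines meeting a square $A$ contain at most $4\Delta$ profiles. The set of PNE among the remaining profiles is independent of the event that $A$ is a trap. Hence $\Prob(J\mid A\text{ is a trap})=\Prob(J)+O(\Delta/N)=1-e^{-1}+o(1)$.

\emph{Lopsided case.} By Proposition~\ref{pr:excess}, traps of size less than $t_*$ and excess at least $3$ contribute $O(M^6/K^3)$. This is $o(\lambda)$, since $\lambda\ge K^{-2}M^{-3}$ and $M^9=o(K)$.

Let $A$ be a trap of excess at most $2$, and take a cycle in $A$. The cycle does not lie in one column. It does not lie in one slice either, since four profiles in a slice give excess at least $3$. So it alternates between stretches inside columns and stretches inside slices. There are at least two stretches inside slices, because a single one would begin and end at the same profile. These stretches are disjoint. The bound on the excess forces them to be two single edges in different slices,
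\[
(x,y)\to(x,z)\qquad\text{and}\qquad(x',z)\to(x',y),
\]
and no other two profiles of $A$ share a slice. As $A$ is strongly connected, it lies in the columns $y$ and $z$. This proves (a). Moreover, $(x,y)$ and $(x',y)$ must be the highest and lowest profiles of $A$ in column $y$, while $(x',z)$ and $(x,z)$ must be the highest and lowest in column $z$. Conversely, every closed set of this form is a trap.

To prove (b), fix columns $y,z$ that differ in coordinate $i\ge2$; there are $M(K_i-1)/2$ such pairs. Fix also the sizes $a_y,a_z\ge2$, with $a_y+a_z<t_*$. The two required coincidences of slices have probability $1/(K(K-1))$. Given these, there is no other coincidence with probability $1-O(K^{-1/2})$. In each of the slices $x$ and $x'$, the pair is closed and correctly ordered with probability
\[
\frac1{K_i(K_i-1)}\Big(\frac{K_i}M\Big)^2=\frac{K_i}{(K_i-1)M^2}.
\]
Each of the other $a_y+a_z-4$ profiles is closed in its slice with probability $1/M$. Summing, we get
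\[
\E Y\sim\sum_{i\ge2}\frac{K_i^2}{2K(K-1)(K_i-1)M^3}\sum_{a_y,a_z\ge2}M^{4-a_y-a_z}=\frac{\lambda_1}{(1-1/M)^2}.
\]

Finally, condition on $A\in\cM$ being a trap. Any PNE is the top of one of the other $M-2$ columns, whose orders are unaffected by the conditioning. With probability $1-O((M^2+Mt_*)/K)=1-o(1)$, these tops lie in distinct slices that avoid $A$. They are then PNE independently, each with probability $1/M$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1} (1)]
Lemma~\ref{le:basin} and Proposition~\ref{pr:small}(a) give
\begin{equation}\label{eq:other}
\Prob(J\cap\{\text{there is a trap outside }\cM\})=o(\lambda).
\end{equation}
Two distinct traps are disjoint, so they cannot meet the same line. If two sets meet no common line, the events that they are traps are independent. Hence $\E[Y(Y-1)]\le(\E Y)^2=o(\lambda)$, and $p=\E[Y;J]+o(\lambda)$. The result follows from Proposition~\ref{pr:small}(b) and (c), because $1-(1-1/M)^{M-2}\ge1-e^{-1/3}$ for $M\ge3$.
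\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1} (2)]
By symmetry, we may start $\bRD$ at a uniformly random profile. Fix a square $Q$ and a profile $v\in Q$. In the lopsided case we only use squares in which player $1$ moves.

Let $G$ be the game conditioned on $v$ being a PNE. Form a game $G'$ as follows. In every line meeting $Q$, move the profiles of $Q$ to the top and keep the order of the others. Then orient $Q$ as one of its two cycles, chosen at random. The game $G'$ has the law of the game conditioned on $Q$ being a trap.

A profile outside $Q$ keeps all its better responses in $G'$, and any new ones lie in $Q$. So no transition probability between profiles outside $Q$ is larger in $G'$ than in $G$. Consequently, $\bRD$ is at least as likely to enter $Q$ in $G'$ as it is to converge to $v$ in $G$.

A PNE of $G$ that lies on no line meeting $Q$ remains a PNE of $G'$. With probability $1-o(1)$, the lines meeting $Q$ contain at most two PNE of $G$. To see this, note that each profile other than $v$ is a PNE of $G$ with probability at most $1/N$. In the balanced case these lines contain at most $4\Delta=o(N)$ profiles. In the lopsided case they are covered by two columns, each containing at most one PNE, and by two slices, which have $2M=o(N)$ profiles. Therefore
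\begin{align*}
\Prob(\bRD\text{ enters }Q,\ J\mid Q\text{ is a trap})
&\ge\Prob(\bRD\text{ converges to }v,\ X\ge3\mid v\text{ is a PNE})-o(1)\\
&=\Prob(\bRD\text{ converges},\ X\ge3)-o(1)\\
&\ge\Prob(X\ge3)-p-o(1).
\end{align*}
The equality holds because $v$ is a PNE with probability $1/N$ and all profiles play symmetric roles.

In the balanced case $X$ is asymptotically $\mathsf{Poisson}(1)$. In the lopsided case the tops of all columns lie in distinct slices with probability $1-o(1)$, so $X$ is within total variation distance $o(1)$ of a binomial $(M,1/M)$ variable. As $M\ge3$, in both cases $\Prob(X\ge3)$ is bounded away from zero. Since $\bRD$ enters at most one trap, summing over $Q$ gives $q\ge c'\lambda$ for an absolute $c'>0$. Now use part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1} (3)]
Suppose that $s$ is not a PNE and has no path to some PNE. The profiles reachable from $s$ form a closed set of size at least $2$, connected under the neighbor relation. By Lemma~\ref{le:basin}, we may assume that its size $t$ is less than $t_*$. In the balanced case, the expected number of such sets is at most
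\[
\sum_{2\le t<t_*}N(t\Delta)^{t-1}(t/N)^t=O(\Delta/N).
\]
In the lopsided case, those of excess $0$ lie in one column and contribute at most $M\sum_{t\ge2}M^{-t}\le2/M$. The others contribute $O(M^2/K)$, by Proposition~\ref{pr:excess}. Both terms are $O(1/M)=O(\Delta/N)$.
\end{proof}

\section{Two players: proof of Theorem \ref{th:main2}}

Now $n=2$ and $K_1=K_2=K$, and the lines are rows and columns. The game is balanced, and $\lambda\sim1/(2K^4)$. We reveal the game along the trajectory and show that the numbers of lines with unrevealed top ranks follow deterministic curves. Both parts of the theorem are then read off from what remains unrevealed.

It is convenient to use a lazy process. At each step a fair coin selects a player, who moves to a uniform better response if there is one, and otherwise is \emph{idle}. Deleting the idle steps gives $\bRD$. A \emph{run} is a maximal sequence of consecutive steps by the same player. Runs alternate between rows and columns, and their lengths are i.i.d.\ geometric with mean $2$. Let $\Pi(r,m)$ be the probability that a run starting at rank $r$ of its line ends at rank $m$. Lemma~\ref{le:kernel} in the Appendix shows that
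\begin{equation}\label{eq:Pi}
\Pi(r,m)\le\frac C{\sqrt{rm}},\qquad\sum_{r\le K}\Pi(r,[m])\sim2\beta_m\sqrt K\quad(m=1,2),
\end{equation}
where $\beta_1=2/\sqrt\pi$ and $\beta_2=4\beta_1/3$.

For a profile $s$ with ranks $r$ and $r'$ in its two lines, put $\varphi(s)=(rr')^{-1/2}$. Call $s$ \emph{special} if $\varphi(s)>K^{-0.1}$, and \emph{ordinary} otherwise. Let $\eta=3K^{-0.1}\log^2K$.

Run $k$ takes place in a line $L_k$, from the profile $s_{k-1}$ to the profile $s_k$. Put
\[
R_k=r_{L_k}(s_{k-1}),\qquad V_k=R_k^{-1/2}.
\]
The history $H_k$ consists of the line $L_1$, the sequences of ranks visited in the first $k$ runs, and the profiles $s_0,\dots,s_k$ with both their ranks. We call these profiles and their ranks \emph{revealed}. Given $H_k$, the orders of the lines are independent, and uniform subject to the revealed ranks. Run $k$ is \emph{fresh} if $s_{k-1}\notin\{s_0,\dots,s_{k-2}\}$. Otherwise it is a \emph{repeat}, special or ordinary according to the type of $s_{k-1}$.

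A history is \emph{regular} if:
\begin{enumerate}
\item[(R1)] each line has at most $K^{0.6}$ revealed profiles;
\item[(R2)] each line has at most one revealed special profile, and the sum of $\varphi$ over its revealed ordinary profiles is at most $\eta$;
\item[(R3)] no revealed profile is a PNE.
\end{enumerate}
Fix $\sigma>0$, on which constants may depend, and let $k_0=\lfloor\sigma K^{3/2}\rfloor$. Let $\theta$ be the first $k$ such that $H_k$ is not regular or $k=k_0$. Let $\xi$ be the first $k$ such that $s_k$ is a PNE.

Suppose that $k\le\theta$, so that $H_{k-1}$ is regular, and that run $k$ ends at an unrevealed rank. Condition on $H_{k-1}$ and the ranks visited in run $k$. Then $s_k$ is uniform among the unrevealed profiles of $L_k$, and its other rank is uniform among the unrevealed ranks of $L_{k+1}$. So, for lines $L$ crossing $L_k$, the conditional probability satisfies
\begin{equation}\label{eq:fresh}
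\Prob(L_{k+1}=L,\ R_{k+1}=r)=(1+O(K^{-0.4}))K^{-2},
\end{equation}
except that it vanishes for at most $K^{0.6}$ lines, and for at most $K^{0.6}$ ranks in each other line.

\begin{lemma}\label{le:repeats}
With probability $1-o(1)$, we have $\theta=\min(\xi,k_0)$, and the first $\theta$ runs include $o(K^{3/2})$ repeats, $o(K)$ repeats that end at rank $1$ or $2$, and $o(K^{3/2})$ idle steps.
\end{lemma}

\begin{proof}
Let $\Gamma(L)$ be the sum of $V_k$ over the runs $k\le\theta$ in $L$, and let $\Gamma^*=\max_L\Gamma(L)$. Split $\Gamma=\Gamma^{\rm f}+\Gamma^{\rm o}+\Gamma^{\rm s}$ according to fresh runs, ordinary repeats and special repeats. We will apply Lemma~\ref{le:conc} to $O(K)$ sums over $k\le\theta$. With probability $1-o(1)$, each is at most $2\log K$ plus twice the sum of the conditional means of its terms, given $H_{k-1}$. We work on this event and on the event of Lemma~\ref{le:static}.

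\emph{Fresh runs.} By \eqref{eq:fresh}, the contribution of run $k+1$ to $\Gamma^{\rm f}(L)$ has conditional mean at most $CK^{-3/2}$. Hence $\Gamma^{\rm f}(L)\le C\log K$.

\emph{Ordinary repeats.} Run $k+1$ is an ordinary repeat in $L$ only if $L_k$ crosses $L$ at an ordinary profile $s$ revealed in $H_{k-1}$, and run $k$ ends at $s$. By \eqref{eq:Pi}, its contribution then has conditional mean at most $CV_k\varphi(s)$. Group the runs $k$ by their lines and apply (R2) to $H_{\theta-1}$. The conditional means sum to at most $C\eta\Gamma^*$. Doing this for each line, and once for all lines together, gives
\[
\Gamma^{\rm o}(L)\le C\eta\Gamma^*+2\log K,\qquad\sum_L\Gamma^{\rm o}(L)\le CK\eta\Gamma^*+2\log K .
\]

\emph{Special repeats.} Let $b(L)$ count the runs in $L$ that are not special repeats and that end at a previously revealed special profile. By (R2) and \eqref{eq:Pi},
\[
b(L)\le C\big(\Gamma^{\rm f}(L)+\Gamma^{\rm o}(L)\big)+2\log K\le C(\log K+\eta\Gamma^*).
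\]
All special repeats in $L$ start at the same profile $s$. Let $L'$ be the other line through $s$. As $s$ is not a PNE, at most two consecutive runs start at $s$. Every maximal string of runs starting at $s$, except the first, is preceded by a run that starts at another profile of $L$ or $L'$. That profile is ordinary by (R2), so the run is counted in $b(L)+b(L')$. Hence
\[
\Gamma^{\rm s}(L)\le2\big(1+b(L)+b(L')\big)\le C(\log K+\eta\Gamma^*).
\]

Adding the three bounds gives $\Gamma^*\le C\log K+C\eta\Gamma^*$. Since $\eta\to0$, we get $\Gamma^*\le C\log K$. As $V_k\ge K^{-1/2}$, each line hosts $O(\sqrt K\log K)$ runs. Apart from $s_0$ and $s_\theta$, each revealed profile of a line is the start or the end of a run in that line. So $H_\theta$ satisfies (R1), and therefore (R2) by Lemma~\ref{le:static}. This shows that $\theta=\min(\xi,k_0)$.

At most $2K^{0.3}$ lines contain a special profile. So the sum of $V_k$ over all repeats is at most $CK\eta\log K+2K^{0.3}\Gamma^*=o(K)$. There are therefore $o(K^{3/2})$ repeats. Run $k$ ends at rank $1$ or $2$ with conditional probability at most $CV_k$. Hence $o(K)$ repeats, and $O(K\log K)$ runs in all, end at these ranks. Idle steps occur only in runs that end at rank $1$. Finally, with probability $1-o(1)$, all of the first $k_0$ runs have length $O(\log K)$.
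\end{proof}

Let $U_m(k)$ and $W_m(k)$ be the numbers of rows and of columns in which none of the ranks $1,\dots,m$ is revealed in $H_k$.

\begin{proposition}\label{pr:lln}
With probability $1-o(1)$, for $m=1,2$ and uniformly in $k\le\theta$, both $U_m(k)/K$ and $W_m(k)/K$ equal $\exp(-\beta_mkK^{-3/2})+o(1)$.
\end{proposition}

\begin{proof}
We treat rows; the proof for columns is the same. Let $\widetilde U(k)$ count the rows in which none of the first $k$ runs ended at a rank in $[m]$. A run that starts at such a rank also ends at one. So only $s_0$ and $s_k$ can make a difference, and $|\widetilde U(k)-U_m(k)|\le2$.

For $k\le\theta$, condition on $H_{k-1}$ and the ranks visited in run $k$. This determines $\widetilde U(k)$, and whether run $k+1$ is fresh. Suppose that it is fresh and in a row. By \eqref{eq:Pi} and \eqref{eq:fresh}, it decreases $\widetilde U$ by one with probability
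\[
\frac{1+o(1)}{K^2}\big(\widetilde U(k)-O(K^{0.6})\big)\Big(\sum_{r\le K}\Pi(r,[m])-O(K^{0.3})\Big)=\frac1{\sqrt K}\Big(2\beta_m\frac{\widetilde U(k)}K+o(1)\Big).
\]
The martingale obtained by compensating these decrements has variance $O(K)$. By Doob's inequality it is uniformly $o(K)$ with probability $1-o(1)$. Every second run is in a row. By Lemma~\ref{le:repeats}, only $o(K^{3/2})$ runs are repeats, and these cause $o(K)$ decrements. Hence, uniformly in $k\le\theta$,
\[
\frac{\widetilde U(k)}K=1-\frac{\beta_m}{K^{3/2}}\sum_{j<k}\frac{\widetilde U(j)}K+o(1).
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2} (1)]
Consider a history $H_\theta$ with $\xi>\theta=k_0$ that satisfies Proposition~\ref{pr:lln}, and fix $r\ge1$. For $r$ profiles to be PNE, they must be unrevealed and lie in distinct rows and distinct columns, all with rank $1$ unrevealed. Only $O(K^{3/2})$ profiles are revealed, so there are $(1+o(1))(K^2e^{-2\beta_1\sigma})^r$ such ordered $r$-tuples. Each consists of PNE with conditional probability $(1+o(1))K^{-2r}$. By the method of moments, the conditional law of $X$ tends to $\mathsf{Poisson}(e^{-2\beta_1\sigma})$. Since $X=0$ implies $\xi=\infty$,
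\[
e^{-1}+o(1)=\Prob(X=0)=\Prob(\xi>k_0)\exp(-e^{-2\beta_1\sigma})+o(1).
\]
As $\sigma$ is arbitrary, $\xi/K^{3/2}$ converges in law on $[0,\infty]$ to a variable $\zeta$ with
\begin{equation}\label{eq:zeta}
\Prob(\zeta>\sigma)=\exp(e^{-2\beta_1\sigma}-1)=\E e^{-2\beta_1\sigma Z},\qquad Z\sim\mathsf{Poisson}(1).
\end{equation}
By the law of large numbers and Lemma~\ref{le:repeats}, with probability $1-o(1)$ the first $\theta$ runs contain $2\theta+o(K^{3/2})$ steps of $\bRD$. Thus $T/K^{3/2}$ converges in law to $2\zeta$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2} (2)]
Here $Y$ is the number of square traps. Let $Y^\circ$ count those that contain no profile revealed in $H_\theta$, and let $D$ be the event that $s_\theta$ lies in a square trap. The process cannot leave a trap, so $Y=Y^\circ+\mathbf 1_D$.

In every history $H_\theta$, each line has at most $K^{0.6}+1$ revealed profiles. A square with no revealed profile can be a trap only if ranks $1$ and $2$ are unrevealed in its four lines. In that case it is a trap with conditional probability $(1+o(1))\frac18\binom K2^{-4}$. Only $O(K^{7/2})$ squares contain a revealed profile. Hence, uniformly over all histories,
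\[
\E[Y^\circ\mid H_\theta]=\lambda\Big(\Big(\frac{U_2(\theta)W_2(\theta)}{K^2}\Big)^2+o(1)\Big).
\]
The bracket is bounded, so Lemma~\ref{le:repeats} and Proposition~\ref{pr:lln} give
\[
\E Y^\circ=\lambda\big(\E e^{-4\beta_2\min(\zeta,\sigma)}+o(1)\big),\qquad\E[Y^\circ;\xi>\theta]\le\lambda\big(e^{-4\beta_2\sigma}+o(1)\big).
\]

If the process enters a square trap but $D$ fails, then $\xi>\theta$ and $Y^\circ\ge1$. So, by \eqref{eq:other},
\[
0\le q-\Prob(D\cap J)\le\E[Y^\circ;J\cap\{\xi>\theta\}]+o(\lambda).
\]
On the other hand,
\[
\Prob(D\cap J)=\E[Y;J]-\E Y^\circ+\E[Y^\circ;J^c].
\]
Here $J^c\subset\{\xi>\theta\}$, and $\E[Y;J]\sim(1-e^{-1})\lambda$ by Proposition~\ref{pr:small}. It follows that
\[
\Big|\frac q\lambda-\Big(1-e^{-1}-\E e^{-4\beta_2\min(\zeta,\sigma)}\Big)\Big|\le e^{-4\beta_2\sigma}+o(1).
\]
Let $K\to\infty$ and then $\sigma\to\infty$. By \eqref{eq:zeta}, $\zeta$ is a mixture of exponential laws of rate $2\beta_1Z$. Since $4\beta_2/(2\beta_1)=8/3$, we have $\E e^{-4\beta_2\zeta}=\E[Z/(Z+8/3)]$. Therefore
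\[
\frac q\lambda\to\E\Big[\frac8{3Z+8};\,Z\ge1\Big]=\frac8e\sum_{j\ge1}\frac1{(3j+8)\,j!}.
\]
The result follows from $\lambda\sim1/(2K^4)$.
\end{proof}

\section{Appendix}

We prove the three elementary estimates used in the previous section.

\begin{lemma}\label{le:kernel}
The estimates \eqref{eq:Pi} hold.
\end{lemma}

\begin{proof}
Let $u_m=\prod_{j=1}^m(1-1/(2j))$, so that $u_1=1/2$, $u_2=3/8$ and $u_m\sim(\pi m)^{-1/2}$. If one player keeps moving from rank $r$, each rank $j<r$ is visited with probability $1/j$, independently of the others. For $m<r$, let $B$ be the number of visited ranks strictly between $m$ and $r$. The run ends in $[m]$ exactly when it has at least $B+1$ steps. Hence
\[
\Pi(r,[m])=\E2^{-B}=u_{r-1}/u_m .
\]
It follows that $\Pi(r,1)=2u_{r-1}$ for $r\ge2$, and $\Pi(r,m)=u_{r-1}/(2mu_m)$ for $2\le m<r$. Also $\Pi(1,1)=1$, and all other entries vanish. This gives the first estimate. The second follows from $\sum_{r\le K}u_{r-1}\sim2\sqrt{K/\pi}$.
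\end{proof}

\begin{lemma}\label{le:static}
With probability $1-o(1)$, there are at most $K^{0.3}$ special profiles, no two of them are neighbors, and the sum of $\varphi$ over any set of at most $K^{0.6}$ ordinary profiles of a line is at most $\eta$.
\end{lemma}

\begin{proof}
Given the order of a line, the other ranks of its profiles are independent and uniform on $[K]$. So the number of its profiles whose two ranks have product at most $y$ is a sum of independent Bernoulli variables, with mean at most $\mu_y=(y/K)(1+\log K)$.

Take $y=K^{0.2}$. The expected number of special profiles is at most $K\mu_y=o(K^{0.3})$. The expected number of neighboring special pairs is at most $2K\mu_y^2=o(1)$.

For $y=K$ and $y=K^{1.4}$, Chernoff's bound shows that, with probability $1-o(1)$, the count is at most $(y/K)\log^2K$ in every line. Splitting the sum of $\varphi$ at these two thresholds bounds it by
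\[
K^{-0.1}\log^2K+K^{-0.5}K^{0.4}\log^2K+K^{-0.7}K^{0.6}\le\eta .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:conc}
Let $(x_k)$ be an adapted sequence with values in $[0,1]$, and let $\mu_k$ be the conditional mean of $x_k$ given the past. With probability at least $1-K^{-2}$, we have $\sum_{k\le m}x_k\le2\sum_{k\le m}\mu_k+2\log K$ for all $m$.
\end{lemma}

\begin{proof}
Since $e^x\le1+2x$ on $[0,1]$, the process $\exp\big(\sum_{k\le m}(x_k-2\mu_k)\big)$ is a nonnegative supermartingale starting at $1$. It ever exceeds $K^2$ with probability at most $K^{-2}$.
\end{proof}

\end{document}
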